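\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The difference Picard theorem for holomorphic curves]{The difference Picard theorem for holomorphic curves: a short proof and the sharp dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H30, Secondary 30D35}
\keywords{Holomorphic curve, forward invariant preimage, Borel's theorem, logarithmic difference, subharmonic function}

\begin{abstract}
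Suppose that $n+p$ hyperplanes in general position have forward invariant preimages, with respect to a translation, under a holomorphic curve in $\P^n$ of hyper-order less than one. The main theorem of Halburd, Korhonen and Tohge on such curves bounds their dimension over the periodic functions by $[n/p]$. We show that this bound is false whenever $2\leq p\leq n-1$, and give a short proof of the sharp bound $n+1-p$. The two bounds agree for all other $p$, so that, in particular, $2n+1$ hyperplanes do force periodicity. The same proof gives $[n/p]$ under an additional invariance assumption. It rests on linear algebra and the sub-mean value inequality, and involves no second main theorem and no exceptional sets.
\end{abstract}

\maketitle

\section{Introduction}

Picard's theorem was extended to higher dimensions by Fujimoto \cite{fujimoto:72} and Green \cite{green:72} in the following form: a holomorphic curve $f:\C\to\P^n$ which avoids $n+p$ hyperplanes in general position spans a linear subspace of dimension at most $[n/p]$. Here $1\leq p\leq n+1$, and \textit{general position} means that any $n+1$ of the linear forms defining the hyperplanes are linearly independent. Halburd, Korhonen and Tohge \cite{hkt:14} proposed a difference analogue of this result, in which the curve may meet the hyperplanes as long as the intersections repeat under a translation $\tau(z)=z+c$. Meromorphic functions of finite order had been treated earlier in \cite{hk:06AASFM}.

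Write $f=[f_0:\cdots:f_n]$ with entire functions $f_j$ having no common zeros, and use the same letter for a hyperplane and its linear form. The zeros of an entire function $h$ are \textit{forward invariant} if $\ord_{z+c}h\geq\ord_z h$ for all $z\in\C$. For $h\not\equiv0$ this says that $h(z+c)/h(z)$ is entire. The common zeros of entire functions $h_j$, $j\in S$, are \textit{invariant} if
    \begin{equation}\label{invariant}
    \min_{j\in S}\ord_{z+c}h_j=\min_{j\in S}\ord_z h_j \qquad\textrm{for all } z\in\C,
    \end{equation}
as is the case when there are none. Taking $h=H(f)$ and $h_j=H_j(f)$, we apply the same words to the preimage of a hyperplane $H$ and to that of an intersection $\bigcap_{j\in S}H_j$. The \textit{hyper-order} of $f$ is
    \begin{equation*}
    \varsigma(f)=\limsup_{r\to\infty}\frac{\log^+\log^+T_f(r)}{\log r},\qquad
    T_f(r)=\int_0^{2\pi}\log\frac{\max_j|f_j(re^{i\theta})|}{\max_j|f_j(0)|}\,\frac{d\theta}{2\pi},
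    \end{equation*}
and that of a meromorphic function $w$ is defined likewise from $T(r,w)$.

The $c$-periodic meromorphic functions of hyper-order less than one form a field $\mathcal{P}^1_c$. As in \cite[Example~1.2 and section~10]{hkt:14}, the image of $f$ lies in a $d$-dimensional projective linear subspace over $\mathcal{P}^1_c$ if $f_0,\ldots,f_n$ satisfy $n-d$ independent linear equations over this field. We denote the least such $d$ by $d_c(f)$. Thus $d_c(f)+1$ is the dimension of the span of $f_0,\ldots,f_n$ over $\mathcal{P}^1_c$.

The main theorem of \cite{hkt:14}, Theorem~1.1 there, asserts that
    \begin{equation}\label{hktbound}
    d_c(f)\leq [n/p]
    \end{equation}
whenever $\varsigma(f)<1$ and $n+p$ hyperplanes in general position have forward invariant preimages. In this generality the assertion is false.

\begin{example}\label{counter}
The entire function $h(z)=1/\Gamma(2-2z)$ is of order one and satisfies $h(z+1)=2z(2z-1)h(z)$. Its zeros are simple and form the set $Z=\{1,\frac32,2,\frac52,\ldots\}$. Let
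    \begin{equation*}
    f=[\,1:h:-2zh:(2z-1)h\,]:\C\to\P^3,
    \end{equation*}
and note that the coordinates add up to $1$. The four coordinate hyperplanes and the hyperplane $x_0+x_1+x_2+x_3=0$ are in general position. Their preimages
    \begin{equation*}
    \emptyset,\qquad Z,\qquad Z\cup\{0\},\qquad Z\cup\{\tfrac12\},\qquad\emptyset
    \end{equation*}
consist of simple points and are forward invariant under $z\mapsto z+1$. Here $n=3$ and $p=2$, so \eqref{hktbound} would give $d_1(f)\leq1$.

Suppose, however, that $A+(B_0+B_1z)h=0$ with $1$-periodic meromorphic functions $A,B_0,B_1$. Take a non-real point $z_0$ which is not a pole of any of them. Then $|h(z_0+k)|\to\infty$ as the integer $k$ tends to $+\infty$, and so
    \begin{equation*}
    B_0(z_0)+B_1(z_0)(z_0+k)=-\frac{A(z_0)}{h(z_0+k)}\to0.
    \end{equation*}
A polynomial in $k$ which tends to zero vanishes identically. Hence $B_0$, $B_1$ and $A$ vanish at every such $z_0$. Therefore $1,h,zh$ are linearly independent over $\mathcal{P}^1_1$, and $d_1(f)=2$.
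\end{example}

The purpose of this paper is to give a short proof of the statement which takes the place of \eqref{hktbound}.

\begin{theorem}\label{main}
Let $c\in\C$ and $1\leq p\leq n+1$, and let $H_1,\ldots,H_{n+p}$ be hyperplanes of $\P^n$ in general position. Assume that their preimages under a holomorphic curve $f:\C\to\P^n$ with $\varsigma(f)<1$ are forward invariant with respect to $\tau(z)=z+c$.
    \begin{itemize}
    \item[(i)] We have $d_c(f)\leq n+1-p$.
    \item[(ii)] If, in addition, the intersection of any $p$ of the hyperplanes has an invariant preimage, then $d_c(f)\leq[n/p]$.
    \end{itemize}
\end{theorem}

For $c\not=0$ both bounds are attained, whatever the hyperplanes are. Since
    \begin{equation*}
    n+1-p-\frac np=\frac{(p-1)(n-p)}{p},
    \end{equation*}
it follows that \cite[Theorem~1.1]{hkt:14} is true exactly when $p\in\{1,n,n+1\}$, and part~(i) proves it in all of these cases. The extra assumption in (ii) holds, for instance, if $\tau$ maps each of the multisets $f^{-1}(H_j)$ onto itself, or if no point of the curve lies on $p$ of the hyperplanes. One may also keep both the original hypotheses and the number $[n/p]$ by enlarging the field of coefficients; see Remark~\ref{small}. The case $p=n+1$ is the difference analogue of Green's Picard-type theorem \cite[Corollary~1.3]{hkt:14}, which thus holds as stated.

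\begin{corollary}\label{periodic}
A holomorphic curve $f:\C\to\P^n$ with $\varsigma(f)<1$ satisfies $f(z+c)\equiv f(z)$ as soon as the preimages of $2n+1$ hyperplanes in general position are forward invariant with respect to $\tau(z)=z+c$.
\end{corollary}

The argument of \cite{hkt:14} starts from a lemma on logarithmic differences, obtained from the Poisson--Jensen formula and two growth lemmas. It continues through a second main theorem for the Casorati determinant, found independently for finite order by Wong, Law and Wong \cite{wlw:09}, to an analogue of Borel's theorem. Example~\ref{counter} conflicts only with the last of these three steps. Later Picard-type theorems, for several variables \cite{ck:16} and for periodic moving hyperplanes \cite{klt:16}, are also derived from second main theorems. The statement of \cite[Theorem~3.4]{klt:16} contains \eqref{hktbound}, so the example applies to it too.

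Our proof is direct. A shortest linear relation with periodic coefficients among the functions $H_j(f)$ has terms which, after normalization, are rational functions of translates of their own shift quotients $w(z+c)/w(z)$. An average over discs of a fixed large radius shows that these quotients are small, provided that the common zeros are invariant. The terms must then be constant, or else their characteristic grows exponentially.

The estimate for shift quotients is stated in section~\ref{estimatesec}, and section~\ref{borelsec} derives from it a corrected analogue of Borel's theorem. Extremal curves are constructed in section~\ref{sharpsec}. The estimate is proved in section~\ref{estimateproof}, and Theorem~\ref{main} in section~\ref{mainproof}.

\section{Logarithmic difference estimate}\label{estimatesec}

Theorem~\ref{main} is trivial for $c=0$. Replacing $f(z)$ by $f(cz)$, we assume from now on that $c=1$, and write $\overline w(z)=w(z+1)$ and $\overline w^{[k]}(z)=w(z+k)$ for $k\in\Z$. All inequalities involving $r$ hold for every sufficiently large $r$, and the terms $O(1)$ may depend on anything but $r$.

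From Nevanlinna theory we need Jensen's formula, the elementary properties of $T(r,w)$ \cite[Chapter~1]{hayman:64}, and the fact that a quotient of two linear combinations of $f_0,\ldots,f_n$ has characteristic at most $T_f(r)+O(1)$ \cite{lang:87}. We also use the classical inequalities
    \begin{equation}\label{shift}
    \begin{split}
    N(r,\overline w^{[k]})&\leq 2N(r+|k|,w)+O(1),\\
    T(r,\overline w^{[k]})&\leq 2T(r+|k|,w)+O(1)
    \end{split}
    \end{equation}
(compare \cite{go:08}). Indeed, up to a bounded term both $N$ and, in its Ahlfors--Shimizu form, $T$ are integrals $\int_1^r\mu(\{|z|\leq t\})\,dt/t$ for a positive measure $\mu$ which is translated together with $w$, and $1/t\leq2/(t+|k|)$ for $t\geq|k|$. Consequently, if $w$ belongs to the field $\C\langle b_j:j\in S\rangle$ generated over $\C$ by the integer translates of finitely many meromorphic functions $b_j$, then
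    \begin{equation}\label{field}
    T(r,w)\leq C\sum_{j\in S}T(r+R,b_j)+O(1)
    \end{equation}
for some constants $C,R>0$.

The proximity function of $\overline w/w$ was estimated for finite order in \cite{hk:06JMAA,cf:08}, for hyper-order less than one in \cite{hkt:14}, and under weaker growth conditions in \cite{ktzz:18,zk:20}. The following estimate has a much cruder error term than those results. It needs no growth assumption, however, and it controls the whole characteristic function.

\begin{theorem}\label{estimate}
Let $h_j\not\equiv0$, $j\in S$, be finitely many entire functions whose zeros are forward invariant and whose common zeros are invariant. Fix $s\in S$, let $P_j\not\equiv0$ be $1$-periodic meromorphic functions, and put
    \begin{equation}\label{wT}
    w_j=\frac{P_jh_j}{h_s},\qquad T(r)=\sum_{j\in S}T(r,w_j).
    \end{equation}
Then, for each $j\in S$ and each positive integer $k$,
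    \begin{equation*}
    T\left(r,\frac{\overline w_j}{w_j}\right)\leq\frac{14}{k}\,T(r+3k)+O(1).
    \end{equation*}
\end{theorem}

\section{Difference analogue of Borel's theorem}\label{borelsec}

Borel's theorem splits a vanishing sum of zero-free entire functions into vanishing sums of proportional terms. In \cite[Theorem~3.1 and Lemma~3.3]{hkt:14} the same is claimed, with proportionality over $\mathcal{P}^1_c$, for functions with forward invariant zeros. The proof of that lemma assumes that forward invariance survives when the common zeros are removed from the terms of a relation. But the relation $h-2zh+(2z-1)h=0$ of Example~\ref{counter} is left with the terms $1$, $-2z$ and $2z-1$, and the five functions $1$, $-1$, $h$, $-2zh$, $(2z-1)h$ contradict the claim. The next theorem takes the common zeros into account, and treats several relations at once.

\begin{theorem}\label{borel}
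Let $h_j\not\equiv0$, $j\in J$, be finitely many entire functions whose zeros are forward invariant and whose quotients have hyper-order less than one. Suppose that $\sum_{j\in J}h_j\lambda_j=0$ for constant vectors $\lambda_j\in\C^m$. Then each $s\in J$ belongs to a set $S\subset J$ with the following properties.
    \begin{itemize}
    \item[(a)] There are $P_j\in\mathcal{P}^1_1\setminus\{0\}$ such that $\sum_{j\in S}P_jh_j\lambda_j=0$.
    \item[(b)] If the common zeros of $h_j$, $j\in S$, are invariant, then $h_j/h_s\in\mathcal{P}^1_1$ for all $j\in S$.
    \end{itemize}
\end{theorem}

The proof combines three familiar devices. The choice of a shortest relation is as in Artin's proof of the independence of characters \cite{artin:44}. The use of Cramer's rule follows the classical proof of Borel's theorem by logarithmic derivatives (see \cite{lang:87}). The final iteration is of the kind used for difference equations by Yanagihara \cite{yanagihara:80}.

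\begin{proof}
Consider the linear system
    \begin{equation}\label{system}
    \sum_{j\in J}P_j\,\overline h_j^{[k]}\lambda_j=0,\qquad k\in\Z,
    \end{equation}
in unknown meromorphic functions $P_j$. It has the solution $(1,\ldots,1)$. Among the solutions with $P_s=1$ choose one, $P$, whose support $S=\{j:P_j\not\equiv0\}$ is minimal. Then $P$ is the only solution which vanishes outside $S$ and has $P_s=1$. For if $Q$ were another, subtracting a suitable meromorphic multiple of $P-Q$ from $P$ would shrink the support without changing $P_s$. Since $\overline P$ is such a solution too, $P$ is periodic.

Define $w_j$ and $T(r)$ by \eqref{wT}, and put
    \begin{equation*}
    b_j=\frac{\overline w_j}{w_j}=\frac{\overline h_j/\overline h_s}{h_j/h_s},\qquad j\in S.
    \end{equation*}
Divide the $k$th equation of \eqref{system} by $\overline h_s^{[k]}$, and rescale the $j$th unknown by $h_j/h_s$. The uniqueness just proved then says that $x_j=w_j$ is the only meromorphic solution of
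    \begin{equation*}
    x_s=1,\qquad \sum_{j\in S}\frac{\overline w_j^{[k]}}{w_j}\,x_j\lambda_j=0,\qquad k\in\Z.
    \end{equation*}
Each $\overline w_j^{[k]}/w_j$ is a product of translates of $b_j$ or of $1/b_j$. Cramer's rule, applied to $\card(S)$ independent scalar equations of this system, therefore gives
    \begin{equation}\label{rational}
    w_j\in\C\langle b_i:i\in S\rangle,\qquad j\in S.
    \end{equation}
By \eqref{field}, the functions $b_j$, $w_j$ and $P_j=w_jh_s/h_j$ have hyper-order less than one. Now (a) is the equation $k=0$ of \eqref{system}.

Under the assumption of (b), we obtain from \eqref{rational}, \eqref{field} and Theorem~\ref{estimate} that
    \begin{equation*}
    T(r)\leq\frac{C}{k}\,T(r+R+3k)+O(1)
    \end{equation*}
for every positive integer $k$, with $C$ and $R$ independent of $k$. Fix $k\geq4C$ and let $L=R+3k$. If some $w_j$ is non-constant, then $T(r)\to\infty$, and so $T(r+L)\geq2T(r)$ for all large $r$. Iteration yields
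    \begin{equation}\label{exponential}
    \liminf_{r\to\infty}\frac{\log T(r)}{r}\geq\frac{\log2}{L}>0,
    \end{equation}
which is impossible for hyper-order less than one. Hence every $w_j$ is constant, and $h_j/h_s=w_j/P_j\in\mathcal{P}^1_1$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharpsec}

Both bounds are zero when $p=n+1$. Let then $1\leq p\leq n$, and let $H_1,\ldots,H_{n+p}$ be arbitrary hyperplanes in general position. The first construction extends Example~\ref{counter}. Reciprocal gamma functions were used to build curves with forward invariant preimages already in \cite{hkt:14,klt:16}; the polynomial factors are what raises the dimension here.

\begin{example}
Put $m=n-p$, and let $u_0,\ldots,u_m$ be a basis of the subspace $U\subset\C^{n+1}$ on which $H_{n+1},\ldots,H_{n+p}$ vanish. Let $v\not=0$ be a vector at which $H_1,\ldots,H_n$ vanish. By general position, $H_j(v)\not=0$ for $j>n$, so that $v\not\in U$. Moreover, no $H_j$ with $j\leq n$ vanishes on all of $U$, since $p+1\leq n+1$. Thus, if $u(z)=u_0+zu_1+\cdots+z^mu_m$, then $Q_j=H_j(u)$ is a non-zero polynomial for $j\leq n$. Choose a non-constant polynomial $Q(z)=\prod_\nu(\alpha_\nu-z)$ divisible by $Q_1,\ldots,Q_n$, and set
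    \begin{equation*}
    h(z)=\prod_\nu\frac{1}{\Gamma(1+\alpha_\nu-z)},\qquad (f_0,\ldots,f_n)=v+hu.
    \end{equation*}
Then $\overline h=Qh$. For $j>n$ the function $H_j(f)=H_j(v)$ is a non-zero constant, so we have a reduced representation of a curve $f$ of finite order. For $j\leq n$ we have $H_j(f)=Q_jh$, whose shift quotient $\overline Q_jQ/Q_j$ is a polynomial. All $n+p$ preimages are therefore forward invariant.

As $v,u_0,\ldots,u_m$ are linearly independent, the coordinates of $f$ have the same span as $1,h,zh,\ldots,z^mh$. These functions are linearly independent over $\mathcal{P}^1_1$ by the argument of Example~\ref{counter}, because $|h(z_0+k)|\to\infty$ for all $z_0$ outside a countable set. Hence $d_1(f)=m+1=n+1-p$.
\end{example}

\begin{example}
For part (ii) we use Green's construction \cite{green:72}. Divide the $n+p$ indices into $N=[n/p]+1$ sets $S_1,\ldots,S_N$ with at least $p$ elements each. At most $n$ indices lie outside $S_\nu$, so general position provides a vector $v_\nu$ such that $H_j(v_\nu)\not=0$ exactly when $j\in S_\nu$. The curve $f$ represented by $\sum_\nu e^{\nu z}v_\nu$ omits all the hyperplanes. The functions $e^{\nu z}$ are eigenvectors of the shift with distinct eigenvalues, and hence are linearly independent over $\mathcal{P}^1_1$. Thus $d_1(f)=[n/p]$.
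\end{example}

\section{The proof of Theorem \ref{estimate}}\label{estimateproof}

\begin{lemma}\label{averaging}
Let $w\not\equiv0$ be meromorphic, and let $\overline w/w=a/b$, where $a$ and $b$ are entire. Then, for each $R\geq1$,
    \begin{equation*}
    T\left(r,\frac{\overline w}{w}\right)\leq N\left(r+R,\frac1b\right)+\frac8R\,T(r+R+1,w)+O(1).
    \end{equation*}
\end{lemma}

\begin{proof}
Let $Du(z)$ and $Au(z)$ be the area means of $u(z+\zeta)$ over the disc $|\zeta|\leq R$ and over the annulus $R-1\leq|\zeta|\leq R+1$, respectively, and put $v=\log|w|$. The symmetric difference of the disc and its translate by $1$ lies in the annulus, whose area is $4/R$ times that of the disc. Hence
    \begin{equation*}
    D\log|a|-D\log|b|=D\overline v-Dv\leq\frac4R\,A|v|.
    \end{equation*}
Since $\log|a|\leq D\log|a|$ and $\log|b|\leq D\log|b|$ by subharmonicity, it follows that
    \begin{equation}\label{pointwise}
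    \log\max\{|a|,|b|\}\leq D\log|b|+\frac4R\,A|v|.
    \end{equation}

We average \eqref{pointwise} over the circle $|z|=r$, writing $I(r,u)$ for the mean of $u$ on this circle. By Jensen's formula,
    \begin{equation*}
    T(r,a/b)\leq m(r,a/b)+N(r,1/b)=I\bigl(r,\log\max\{|a|,|b|\}\bigr)+O(1).
    \end{equation*}
The disc and the annulus are invariant under rotations, so by Fubini's theorem $I(r,Du)$ and $I(r,Au)$ are the means of $I(|r+\zeta|,u)$ as $\zeta$ runs over these two sets. For $r\geq R+2$ the radii $t=|r+\zeta|$ lie in $[1,r+R]$ and in $[1,r+R+1]$, respectively. Uniformly for $t\geq1$,
    \begin{equation*}
    \begin{split}
    I(t,\log|b|)&=N(t,1/b)+O(1),\\
    I(t,|v|)&=m(t,w)+m(t,1/w)\leq2T(t,w)+O(1).
    \end{split}
    \end{equation*}
As $N$ and $T$ are non-decreasing, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}]
By forward invariance the functions
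    \begin{equation*}
    a_j=\frac{\overline h_j}{h_j}\qquad\textrm{and}\qquad
    g_j=\frac{\overline h_j^{[k]}}{h_j}=a_j\overline a_j\cdots\overline a_j^{[k-1]}
    \end{equation*}
are entire. Since $P_j$ is periodic, $\overline w_j/w_j=a_j/a_s$ and $\overline w_j^{[k]}/w_j=g_j/g_s$.

The functions $g_j$, $j\in S$, have no common zeros. Indeed, given $z$, choose $j$ for which $\ord_{z+k}h_j$ is least. Then $\ord_{z+k}h_j\leq\ord_zh_j$ by \eqref{invariant}, and so $g_j(z)\not=0$. Every zero of $g_s$ is thus a pole, of the same multiplicity, of some $g_j/g_s$, and \eqref{shift} gives
    \begin{equation*}
    N\left(r,\frac1{g_s}\right)\leq\sum_{j\in S}T\left(r,\frac{\overline w_j^{[k]}}{w_j}\right)\leq3T(r+k)+O(1).
    \end{equation*}
On the other hand, $g_s$ is a product of $k$ translates of $a_s$. Applying \eqref{shift} to each factor, we get
    \begin{equation*}
    kN\left(r,\frac1{a_s}\right)\leq2N\left(r+k,\frac1{g_s}\right)+O(1)\leq6T(r+2k)+O(1).
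    \end{equation*}
Lemma~\ref{averaging} with $R=k$ now yields
    \begin{equation*}
    T\left(r,\frac{\overline w_j}{w_j}\right)\leq\frac6k\,T(r+3k)+\frac8k\,T(r+k+1)+O(1),
    \end{equation*}
and it remains to note that $k+1\leq3k$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{mainproof}

The linear relations among the forms $H_1,\ldots,H_{n+p}$ make up a space of dimension $p-1$. Write a basis of it as the rows of a matrix, and let $\lambda_j\in\C^{p-1}$ be the columns, so that $\sum_jH_j\lambda_j=0$. Any $p-1$ columns are linearly independent, since otherwise a combination of the rows would be a non-trivial relation among the other $n+1$ forms.

Put $h_j=H_j(f)$ and $J=\{j:h_j\not\equiv0\}$. Any $n+1$ of the functions $h_1,\ldots,h_{n+p}$ have the same span over $\C$ as $f_0,\ldots,f_n$, and in particular have no common zeros. Take $s\in J$, and let $S\subset J$ be the set provided by Theorem~\ref{borel}. By (a) the vectors $\lambda_j$, $j\in S$, are linearly dependent, and so $\card(S)\geq p$.

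(i) If $\card(S)\geq n+1$, then the functions $h_j$, $j\in S$, have no common zeros. By (b) they are all proportional over $\mathcal{P}^1_1$, and so $d_1(f)=0$. Otherwise enlarge $S$ to a set of $n+1$ indices. The matrix with columns $P_j\lambda_j$, $j\in S$, has rank $p-1$, so (a) gives $p-1$ independent linear equations over $\mathcal{P}^1_1$ among the corresponding $n+1$ functions. Hence $d_1(f)\leq n-(p-1)$.

(ii) The function $z\mapsto\min_{j\in S}\ord_zh_j$ is the minimum of the corresponding functions for the $p$-element subsets of $S$, and is therefore periodic. So (b) applies for every $s\in J$. We finish by counting classes, as in \cite{green:72,hkt:14}. Each class of the equivalence relation $h_i/h_j\in\mathcal{P}^1_1$ on $J$ has at least $p$ elements, so there are at most $[n/p]+1$ classes. One function from each class suffices to span $f_0,\ldots,f_n$ over $\mathcal{P}^1_1$, and thus $d_1(f)\leq[n/p]$. \hfill$\Box$

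\begin{remark}
The growth assumption served only to bound the hyper-order of the $P_j$ and to exclude \eqref{exponential}. Since $T(r)\leq CT_f(r+R)+O(1)$ by \eqref{rational} and \eqref{field}, Corollary~\ref{periodic} remains true under the weaker condition $\liminf_{r\to\infty}r^{-1}\log^+T_f(r)=0$, which is the one considered by Zheng and Korhonen \cite{zk:20}. The curve $[\exp e^z:1]$, discussed in \cite{hkt:14}, shows that a finite lower limit would not suffice.
\end{remark}

\begin{remark}\label{small}
Let $f$ be non-constant, and call a meromorphic function $b$ \textit{small} if, for every $\varepsilon>0$, the set of $r\geq1$ with $T(r,b)>\varepsilon T_f(r)$ has finite logarithmic measure. Without the extra assumption in (ii), the bound $[n/p]$ still holds over the field $\mathcal{K}$ generated by $\mathcal{P}^1_1$ and the small functions.

To see this, apply Theorem~\ref{estimate} to the whole family $h_j$, $j\in J$, which has no common zeros, with all periodic factors equal to $1$. Together with \eqref{rational} and \eqref{field}, this shows that the functions $w_j$ in the proof of Theorem~\ref{borel} satisfy
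    \begin{equation*}
    T(r,w_j)\leq\frac Ck\,T_f(r+R+3k)+O(1)
    \end{equation*}
for every $k$, with $C$ and $R$ independent of $k$. Since $\log T_f(r)=O(r^\delta)$ for some $\delta<1$, a change of variable shows that $\int^\infty\bigl(\log T_f(r+L)-\log T_f(r)\bigr)\,dr/r$ converges for each $L>0$. Hence $T_f(r+L)\leq2T_f(r)$ outside a set of finite logarithmic measure, and the $w_j$ are small. It follows that $h_j/h_s=w_j/P_j\in\mathcal{K}$ for all $j\in S$, and the count in (ii) goes through over $\mathcal{K}$.
\end{remark}

\end{document}
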